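\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{condition}[equation]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}
\DeclareMathOperator*{\osc}{osc}
\providecommand{\abs}[1]{\lvert#1\rvert}

\begin{document}
\title[Beurling's problem for equations in non-divergence form]
{Beurling's problem for elliptic equations in non-divergence form with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

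\begin{abstract}
We study the best H\"older exponent for the Dirichlet problem in arbitrary simply connected planar domains, for non-divergence form operators with measurable coefficients and ellipticity ratio $\Lambda$.
For the Laplacian, Beurling proved that the worst domain is the complement of a straight slit.
We show that this is false for every $\Lambda>1$.
Nevertheless, the slit gives the correct exponential rate: up to a factor polynomial in $\Lambda$, the best exponent is $\exp(-\frac{\pi}{2}\sqrt\Lambda)$.
As an application, we find the critical growth $(\frac{2}{\pi}\log\log\frac1{\abs{x}})^2$ of the ellipticity ratio for boundary continuity of solutions to non-uniformly elliptic equations.
\end{abstract}
\maketitle

%------------------------------------------------------------------------------%
\section{Introduction}
%------------------------------------------------------------------------------%

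This article is about the boundary behavior of solutions to elliptic equations in the plane.
The operator under study is
\[
Lu=\sum_{i,j=1}^2 a^{ij}D_{ij}u,
\]
where $\mathbf A=(a^{ij})$ is a measurable symmetric matrix with eigenvalues in $[1,\Lambda]$.
No continuity of $\mathbf A$ is required.

We ask how regular a solution of the Dirichlet problem must be when the domain is only known to be simply connected.
In local form, the question is how fast a bounded solution that vanishes on a continuum $E$ must decay at a point of $E$.
We write $\beta(\Lambda)$ for the best power of decay that is valid for all continua and all such operators (Definition \ref{def_beta}).

For the Laplacian, the Dirichlet problem with continuous data is solvable in every bounded simply connected domain; see Lebesgue \cite{Lebesgue}.
The sharp quantitative statement was found by Beurling \cite{Beurling} in 1933; see also \cite[Chapter III]{GM}.
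His projection theorem shows that the slowest decay occurs at the tip of a straight slit, so that $\beta(1)=1/2$.

For measurable coefficients, the classical exponents in two dimensions depend polynomially on the ellipticity ratio.
Piccinini and Spagnolo \cite{PS} proved that the optimal interior exponent for symmetric divergence form equations is $\Lambda^{-1/2}$.
Their argument, with Wirtinger's inequality for functions that vanish somewhere on a circle, gives the exponent $\frac12\Lambda^{-1/2}$ at a point of a continuum.
In non-divergence form, Morrey \cite{Morrey} and Nirenberg \cite{Nirenberg} obtained interior $C^{1,\alpha}$ estimates, and $\alpha$ can be taken of order $1/\Lambda$; see \cite{BK, HZ} for improvements.

Much less is known at the boundary for non-divergence form equations.
Sharp results are available for cones, through homogeneous solutions of Pucci's extremal equations.
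These were studied by Miller \cite{Miller67, Miller71}, Oddson \cite{Oddson}, and Armstrong, Sirakov, and Smart \cite{ASS}, and Leoni \cite{Leoni} gave explicit formulas in the plane.
In particular, the exponent $\sigma(\Lambda)$ of the straight slit is known.
H\"older estimates also hold when the complement of the domain has positive measure density \cite{CS}.
A general continuum contains no segment and may have zero area.
A planar crossing argument, of the kind used for Serrin's Harnack inequality \cite{Serrin}, still shows that $\beta(\Lambda)>0$.
However, iterating an estimate between two balls with a fixed ratio of radii cannot give an exponent larger than $Ce^{-c\Lambda}$ (Remark \ref{rmk_onescale}).
To our knowledge, neither the size of $\beta(\Lambda)$ nor the validity of Beurling's identity $\beta(\Lambda)=\sigma(\Lambda)$ has been determined.

We prove that $\beta(\Lambda)<\sigma(\Lambda)$ for every $\Lambda>1$ (Theorem \ref{thm_slit}).
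Thus no symmetrization can reduce the problem to the slit.
In spite of this, Theorem \ref{thm_rate} shows that
\[
\log\frac1{\beta(\Lambda)}=\frac\pi2\sqrt\Lambda+O(\log\Lambda)\quad\text{as }\Lambda\to\infty.
\]
The number $\beta(\Lambda)$ is exactly the threshold for global H\"older estimates in simply connected domains (Theorem \ref{thm_dirichlet}).
The constant $\pi/2$ also determines how fast the ellipticity may degenerate at a boundary point before continuity is lost (Theorem \ref{thm_degenerate}).
We do not determine the polynomial factor in $\beta(\Lambda)$, nor the endpoint case of the last theorem.

For the lower bound, we lift the solution to the universal cover of the punctured disk.
The continuum is used only to confine the boundary values of the lift to an interval of length $2\pi$.
Barriers that follow logarithmic spirals carry this information inward across a number of dyadic scales of order $\sqrt\Lambda$, until the interval has length slightly less than $\pi$.
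An affine barrier then finishes the argument.

Section \ref{sec_main} lists the results.
Section \ref{sec_pre} contains the definitions and the homogeneous solutions in sectors.
The barriers are constructed in Section \ref{sec_barrier}, and in Section \ref{sec_app} we derive the decay estimate and prove the theorems.

%------------------------------------------------------------------------------%
\section{Main results}			\label{sec_main}
%------------------------------------------------------------------------------%

For ease of reference, we collect here the four theorems proved in Section \ref{sec_app}.
The exponents $\beta(\Lambda)$ and $\sigma(\Lambda)$ are specified in Definitions \ref{def_beta} and \ref{def_sigma}.

\begin{theorem}[Theorem \ref{thm_rate}]
There are absolute constants $c,C>0$ such that, for every $\Lambda>1$,
\[
c\,\Lambda^{-C}e^{-\frac\pi2\sqrt\Lambda}\le\beta(\Lambda)\le\sigma(\Lambda)\le 8\,e^{-\frac\pi2\sqrt\Lambda}.
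\]
\end{theorem}

\begin{theorem}[Theorem \ref{thm_slit}]
For every $\Lambda>1$, we have $\beta(\Lambda)<\sigma(\Lambda)$.
\end{theorem}

\begin{theorem}[Theorem \ref{thm_dirichlet}]
Assume Condition \ref{cond1}, and let $0<\alpha<\beta(\Lambda)$.
If $\Omega\subset\bR^2$ is a bounded simply connected domain and $u\in W^{2,2}_{\rm loc}(\Omega)\cap C(\overline\Omega)$ satisfies $Lu=0$ in $\Omega$, then
\[
[u]_{C^\alpha(\overline\Omega)}\le C(\Lambda,\alpha)\,[u]_{C^\alpha(\partial\Omega)}.
\]
If $\beta(\Lambda)<\alpha<1$, then there is no such constant $C(\Lambda,\alpha)$.
\end{theorem}

\begin{theorem}[Theorem \ref{thm_degenerate}]
Let $\gamma>0$, let $\Lambda(x)=(\gamma\log\log\frac1{\abs x})^2$, and let $\rho>0$ be sufficiently small, depending on $\gamma$.
For a continuum $E$ joining $0$ to $\partial B_\rho$, let $u_E$ be the supremum of all $u\in C(B_\rho)$ such that $0\le u\le1$, $u=0$ on $E\cap B_\rho$, and $\cM^+_{\Lambda(x)}(D^2u)\ge0$ in $B_\rho\setminus E$.
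\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item
If $\gamma<2/\pi$ and $0<b<1-\pi\gamma/2$, then $u_E(x)\le\exp\{-(\log\frac1{\abs x})^b\}$ for all sufficiently small $x\ne0$, uniformly in $E$.
\item
If $\gamma>2/\pi$ and $E$ is a radius of $B_\rho$, then $\limsup_{x\to0}u_E(x)>0$.
\end{enumerate}
\end{theorem}

%------------------------------------------------------------------------------%
\section{Preliminary}			\label{sec_pre}
%------------------------------------------------------------------------------%

We write $B_r=B_r(0)$ and use polar coordinates $(r,\theta)$.
A continuum is a compact connected set.
Constants denoted by $C$ are absolute unless a dependence is indicated.

\begin{condition}			\label{cond1}
The matrix $\mathbf A=(a^{ij})$ is measurable and symmetric, and $I\le\mathbf A(x)\le\Lambda I$ for a constant $\Lambda>1$.
\end{condition}

Pucci's operators are
\[
\cM^+_\Lambda(H)=\sup_{I\le \mathbf A\le\Lambda I}\tr(\mathbf AH),\qquad
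\cM^-_\Lambda(H)=\inf_{I\le \mathbf A\le\Lambda I}\tr(\mathbf AH).
\]
A \emph{$\Lambda$-subsolution} is a continuous function $u$ satisfying $\cM^+_\Lambda(D^2u)\ge0$ in the viscosity sense \cite{CC}.
We call $h$ a \emph{$\Lambda$-supersolution} if $-h$ is a $\Lambda$-subsolution, that is, if $\cM^-_\Lambda(D^2h)\le0$.
We drop $\Lambda$ when it is clear from the context.
Both classes increase with $\Lambda$.
Under Condition \ref{cond1}, a function $u\in W^{2,2}_{\rm loc}$ with $Lu\ge0$ a.e.\ is a subsolution \cite{Lions}.

Two facts are immediate from the definition.
The maximum of two subsolutions is a subsolution.
A continuous function $u\ge0$ that is a subsolution on $\{u>0\}$ is a subsolution on its whole domain.

\begin{definition}			\label{def_beta}
A function $u\in C(B_1)$ is \emph{admissible} if it is a $\Lambda$-subsolution, $0\le u\le1$, and $u=0$ on $E\cap B_1$ for some continuum $E$ that contains $0$ and meets $\partial B_1$.
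We denote by $\beta(\Lambda)$ the supremum of those $\alpha\ge0$ for which there is a constant $C(\Lambda,\alpha)$ such that every admissible function satisfies
\[
u(x)\le C(\Lambda,\alpha)\abs x^\alpha\quad\text{in }B_1.
\]
\end{definition}

It is convenient to set
\[
\lambda=\sqrt\Lambda-1/\sqrt\Lambda.
\]

\begin{lemma}			\label{lem_matrix}
Let $H$ be a symmetric $2\times2$ matrix.
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item
If $H_{22}>0$ and $H_{11}-H_{12}^2/H_{22}+H_{22}/\Lambda\ge0$, then $\cM^-(H)\ge0$.
\item
If $\tr H=-\lambda\nu$ and $\det H=-\nu^2$ for some $\nu>0$, then $\cM^+(H)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (a), completing the square gives $H\ge(H_{11}-H_{12}^2/H_{22})\,e_1\otimes e_1$.
Hence the smaller eigenvalue is at least $-H_{22}/\Lambda$, while the larger one is at least $H_{22}$.
In case (b), the eigenvalues are $\nu/\sqrt\Lambda$ and $-\nu\sqrt\Lambda$.
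\end{proof}

The homogeneous solutions in the next lemma are known \cite{Oddson, Miller71, Leoni}.
We derive them in a form that displays the dependence on $\Lambda$.
For $q\in\bR$, let $\nu=\nu(q)$ be the positive root of
\begin{equation}			\label{eq_nu}
\nu^2+\lambda\nu=1+q^2,
\end{equation}
and define
\[
\Theta(\alpha)=\int_0^\infty\frac{dq}{\lambda\nu+\alpha\nu^2},\qquad 0<\alpha\le1.
\]
Since $\nu/q\to1$ as $q\to\infty$, the function $\Theta$ is continuous and strictly decreasing, with $\Theta(0+)=\infty$ and $\Theta(1)=\pi/2$.

\begin{lemma}			\label{lem_sector}
Let $0<\alpha<1$ and $\Theta=\Theta(\alpha)$.
There is a smooth, even, positive function $f$ on $(-\Theta,\Theta)$, decreasing on $[0,\Theta)$ and with $f(0)=1$, such that $U=r^\alpha f(\theta)$ satisfies $\cM^+(D^2U)=0$.
Moreover, the following hold.
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item
For some $g>0$, we have $f(\Theta-s)=gs\,(1+O(s))$ as $s\searrow0$.
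For fixed $\Lambda$, the error term is locally uniform in $\alpha\in(0,1)$.
\item
$\alpha\le\exp\{\frac12-\lambda(\Theta-\frac\pi2)\}$.
\item
If $0<s<\Theta\le\pi$, then
\[
\log\frac1{f(\Theta-s)}\le\pi\lambda\left(\alpha+\frac2{e^{\lambda s/2}-1}\right).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q(\theta)$ solve $q'=\lambda\nu(q)+\alpha\nu(q)^2$ with $q(0)=0$.
This function is odd and increasing, and it blows up at $\theta=\Theta$.
Set $f(\theta)=\exp(-\alpha\int_0^\theta q)$.
By \eqref{eq_nu}, we have $1+\alpha q^2-q'=(1-\alpha)(1-\lambda\nu)$.
Therefore, in the polar frame,
\[
D^2U=r^{\alpha-2}\begin{pmatrix}\alpha(\alpha-1)f&(\alpha-1)f'\\(\alpha-1)f'&f''+\alpha f\end{pmatrix}
=\alpha(1-\alpha)r^{\alpha-2}f\begin{pmatrix}-1&q\\q&1-\lambda\nu\end{pmatrix}.
\]
The last matrix has trace $-\lambda\nu$ and determinant $-\nu^2$, so Lemma \ref{lem_matrix}(b) applies.

The quantity $(1/q)'=-(\lambda\nu+\alpha\nu^2)/q^2$ is a smooth function of $1/q\ge0$, with value $-\alpha$ at $1/q=0$.
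Hence $\alpha q(\Theta-s)=1/s+O(1)$, which proves (a).

From \eqref{eq_nu} we get $\nu\ge(q-\lambda/2)_+$, and thus
\[
\Theta-\frac\pi2=\int_0^\infty\frac{(1-\alpha)\,dq}{(\lambda+\alpha\nu)(\lambda+\nu)}
\le\frac1{2\lambda}+\int_0^\infty\frac{(1-\alpha)\,dy}{(\lambda+\alpha y)(\lambda+y)}
=\frac1{2\lambda}+\frac1\lambda\log\frac1\alpha.
\]
This is (b).

Finally, let $q_0=q(\Theta-s)$, so that $\log(1/f(\Theta-s))\le\pi\alpha q_0$.
If $q_0\le\lambda$, then (c) follows.
Otherwise $\nu\ge q/2$ for $q\ge q_0$, and
\[
s\le\int_{q_0}^\infty\frac{4\,dq}{2\lambda q+\alpha q^2}=\frac2\lambda\log\left(1+\frac{2\lambda}{\alpha q_0}\right).
\]
Solving for $\alpha q_0$ gives (c) again.
\end{proof}

\begin{definition}			\label{def_sigma}
The \emph{slit exponent} $\sigma(\Lambda)\in(0,1)$ is the solution of $\Theta(\sigma)=\pi$.
\end{definition}

For $\alpha=\sigma(\Lambda)$, the function $U$, extended by zero to the negative $x_1$-axis, is admissible.
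Together with Lemma \ref{lem_sector}(b) and $\lambda\ge\sqrt\Lambda-1$, this gives
\begin{equation}			\label{eq_upper}
\beta(\Lambda)\le\sigma(\Lambda)\le e^{(1+\pi)/2}e^{-\frac\pi2\sqrt\Lambda}\le 8\,e^{-\frac\pi2\sqrt\Lambda}.
\end{equation}
For $\alpha<\sigma(\Lambda)$, the function $f$ is positive on $[-\pi,\pi]$, and comparison with $U$ shows that admissible functions vanishing on a radius are $O(\abs x^\alpha)$.
So $\sigma(\Lambda)$ is indeed the best exponent for the straight slit.

\begin{remark}			\label{rmk_onescale}
The function $u(x)=(1-\abs{2x+e_1}^{1-\Lambda})_+$, taken to be zero at $-e_1/2$, is admissible.
It satisfies $u(\tau e_1)=1-(1+2\tau)^{1-\Lambda}$.
Hence, for fixed $\tau\in(0,1)$, an estimate of the form $\sup_{B_\tau}u\le1-\mu$ can hold for all admissible functions only if $\mu\le(1+2\tau)^{1-\Lambda}$.
To reach the rate $\sqrt\Lambda$, one has to treat an unbounded number of scales at once.
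\end{remark}

%------------------------------------------------------------------------------%
\section{Spiral barriers}			\label{sec_barrier}
%------------------------------------------------------------------------------%

In this section, we work on the universal cover of $\bR^2\setminus\{0\}$, with coordinates
\[
t=\log(1/r)\in\bR,\qquad\theta\in\bR.
\]
Hessians, subsolutions, and supersolutions always refer to the local Euclidean coordinates $x=e^{-t}(\cos\theta,\sin\theta)$.
We assume that $\Lambda\ge\Lambda_0$, where $\Lambda_0$ is a large absolute constant that may be increased finitely many times, and we set $\delta=\Lambda^{-1/2}$.

\begin{lemma}			\label{lem_comparison}
Let $h$ and $b$ be nonnegative continuous functions on a strip $S=\{t'\le t\le t''\}$.
Suppose that $h$ is a supersolution in the interior of $S$, that $b$ is bounded, and that $b$ is $C^2$ with $\cM^-(D^2b)\ge0$ on $\{b>0\}$.
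If $b\le h$ on $\partial S$, then $b\le h$ in $S$.
\end{lemma}
\begin{proof}
For small $\epsilon_0>0$, the function $\phi=r^2-e^{-2t'}-\epsilon_0\sqrt{1+\theta^2}$ is negative and has a positive definite Hessian on $S$.
If $b>h$ somewhere, then for small $\epsilon>0$ the function $b+\epsilon\phi-h$ attains a positive maximum at an interior point, where $b>0$.
At this point $\cM^-(D^2b+\epsilon D^2\phi)\le0$, a contradiction.
\end{proof}

The barriers are homogeneous along logarithmic spirals that are nearly radial.

\begin{lemma}			\label{lem_spiral}
There is an absolute constant $N\ge1$ with the following property.
Let $\frac12\le v\le2$ and $\log\Lambda\le w\le\Lambda^{1/3}$.
Then there is a continuous nondecreasing function $F:\bR\to[0,\infty)$, smooth where it is positive, such that
\begin{equation}			\label{eq_F}
F(0)=1,\qquad F(z)=0\ \text{ for }z\le-Nw,\qquad F(z)\le e^{v\min(z,Nw)}\ \text{ for all }z,
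\end{equation}
and such that the function
\[
b(t,\theta)=e^{-(1+v^2+w^{-2})t}\,F\bigl(\sqrt\Lambda\,\theta+2vt\bigr)
\]
satisfies $\cM^-(D^2b)\ge0$ on $\{b>0\}$.
\end{lemma}
\begin{proof}
Let $c_0=10^{-3}$, and for $k\ge0$ define
\[
P(k)=(k-v)^2+w^{-2},\qquad \kappa(k)=c_0\,\frac{k(k+\delta)}{1+k^2}\,P(k).
\]
Since $k(k+\delta)\le2(k^2+\delta^2)$ and $P\le5(1+k^2)$, we have
\begin{equation}			\label{eq_kappa}
\kappa\le2c_0P,\qquad \kappa\le2c_0(k^2+\delta^2)\min(P,5).
\end{equation}
Let $k=k(z)$ be the maximal solution of
\[
k'=-\kappa(k),\qquad k(0)=v.
\]
For $k\ge\frac14$ we have $\kappa\ge c_0P/17$, and therefore
\[
\int_{1/4}^\infty\frac{dk}{\kappa(k)}\le Cw.
\]
It follows that $k$ is defined on an interval $(-z_0,\infty)$ with $0<z_0\le Cw$, decreases from $+\infty$ to $0$, and takes the value $\frac14$ at a point $z_1\in(0,Cw]$.
Set
\[
F(z)=\exp\int_0^zk\quad\text{for }z>-z_0,\qquad F(z)=0\quad\text{for }z\le-z_0.
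\]
The function $F$ is continuous because $\int_v^\infty k\,dk/\kappa(k)=\infty$.
As $\log F$ is concave, we have $F(z)\le e^{vz}$.
Moreover, $P\ge\frac1{16}$ for $k\le\frac14$, so
\[
\int_{z_1}^\infty k\,dz=\int_0^{1/4}\frac{k\,dk}{\kappa(k)}\le C\int_0^{1/4}\frac{dk}{k+\delta}\le C\log\Lambda\le Cw.
\]
Hence $\log F\le vz_1+Cw\le Cw$, and \eqref{eq_F} holds for a suitable absolute constant $N$.

We turn to the differential inequality.
For any function of the form $b=e^{-t}\Phi(t,\theta)$, the Hessian in the polar frame is
\[
D^2b=e^{t}\begin{pmatrix}\Phi_{tt}-\Phi_t&-\Phi_{t\theta}\\-\Phi_{t\theta}&\Phi_{\theta\theta}+\Phi-\Phi_t\end{pmatrix}.
\]
In our case $\Phi=e^{-at}F(\sqrt\Lambda\,\theta+2vt)$ with $a=v^2+w^{-2}\le5$.
Introduce
\[
s=\Phi_t/\Phi=2vk-a,\qquad \eta=\delta^2(1-s),\qquad Q=k^2-\kappa+\eta.
\]
Then $H=e^{-t}\Phi^{-1}D^2b$ has the entries
\[
H_{11}=s^2-4v^2\kappa-s,\qquad H_{12}=-\sqrt\Lambda\,(sk-2v\kappa),\qquad H_{22}=\Lambda Q.
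\]
We have $1-s\ge1-4k$ and $4\delta^2k\le2\delta(k^2+\delta^2)$.
Thus \eqref{eq_kappa} gives
\begin{equation}			\label{eq_Q}
Q\ge(1-2\delta-10c_0)(k^2+\delta^2)\ge\tfrac12(k^2+\delta^2),\qquad \frac\kappa Q\le4c_0\min(P,5).
\end{equation}
In particular, $H_{22}>0$.
Using $k^2-s=P$ and the identity
\[
(s^2-4v^2\kappa)(k^2-\kappa)-(sk-2v\kappa)^2=-\kappa(s-2vk)^2=-a^2\kappa,
\]
we obtain
\begin{equation}			\label{eq_schur}
H_{11}-\frac{H_{12}^2}{H_{22}}+\frac{H_{22}}\Lambda=P-\kappa-\frac{a^2\kappa}Q+R,
\qquad R=\eta\left(1+\frac{s^2-4v^2\kappa}Q\right).
\end{equation}

If $k\le\frac14$, then $\eta\ge0$ and $4v^2\kappa/Q\le320c_0<1$, so $R\ge0$.
If $k>\frac14$, then $\abs s\le24k$, and \eqref{eq_Q} yields $\abs R\le C\delta^2k$.
Since $k\le3+(k-v)^2\le3w^2P$ and $\delta^2w^2\le\Lambda^{-1/3}$, we have $R\ge-C\Lambda^{-1/3}P$ in both cases.
By \eqref{eq_kappa} and \eqref{eq_Q}, the quantity in \eqref{eq_schur} is therefore at least
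\[
\bigl(1-102c_0-C\Lambda^{-1/3}\bigr)P>0.
\]
We conclude by Lemma \ref{lem_matrix}(a).
\end{proof}

A single barrier of width $w$ loses a factor $e^{-Cw}$ at the start and a factor $e^{-t/w^2}$ along the way.
To keep the total loss polynomial in $\Lambda$, we double the width repeatedly, using barriers with slightly different values of $v$.

\begin{proposition}			\label{prop_winding}
Let $h\ge0$ be continuous on $\{0\le t\le2\sqrt\Lambda\}$ and a supersolution in the interior.
Suppose that
\[
h\ge1\ \text{ on }\{t=0,\ \theta\ge0\},\qquad h\ge e^{-2\sqrt\Lambda}\ \text{ on }\{t=2\sqrt\Lambda\}.
\]
Then, for an absolute constant $C_1$,
\[
h(t,\theta)\ge\Lambda^{-C_1}e^{-2t}\quad\text{whenever}\quad 0\le t\le\sqrt\Lambda\ \text{ and }\ \sqrt\Lambda\,\theta\ge-2t+N\log\Lambda.
\]
\end{proposition}
\begin{proof}
We introduce the following quantities:
\[
w_j=2^j\log\Lambda,\qquad t_0=0,\qquad t_{j+1}=t_j+w_j^2,\qquad m_j=e^{-Nw_0-j(2N^2+1)},
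\]
and the variable $\zeta=\sqrt\Lambda\,\theta+2t-Nw_0$.
Only indices with $t_j\le\sqrt\Lambda$ will be used.
For $j\ge1$ we have $t_j\ge w_j^2/4$.
Thus, if $\Lambda_0$ is large, all these indices satisfy
\begin{equation}			\label{eq_indices}
4N\le w_j\le\Lambda^{1/3},\qquad j\le\log\Lambda,\qquad m_je^{Nw_j-t_j}\le1.
\end{equation}
We claim that
\begin{equation}			\label{eq_induction}
h\ge m_j\,e^{-2t_j+\min(\zeta,Nw_j)}\quad\text{on }\{t=t_j,\ \zeta\ge-Nw_j\}.
\end{equation}
For $j=0$, this follows from the hypothesis on $\{t=0\}$.

Suppose that \eqref{eq_induction} holds for some $j$, and let $\abs{v-1}\le N/w_j$.
Let $F$ be given by Lemma \ref{lem_spiral} with the parameters $v$ and $w_j$, and consider
\[
b_v=m_j\,e^{-N^2-2t_j}\,e^{-(1+v^2+w_j^{-2})(t-t_j)}\,F\bigl(\zeta+2(v-1)(t-t_j)\bigr).
\]
This is a positive multiple of a rotation of the barrier in that lemma.
By \eqref{eq_F}, we have $F(z)=0$ for $z\le-Nw_j$ and $F(z)\le e^{N^2+\min(z,Nw_j)}$ for all $z$.
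Hence $b_v\le h$ on $\{t=t_j\}$.
For $t\ge t_j$, the last inequality in \eqref{eq_indices} gives
\[
b_v\le m_j\,e^{Nw_j-2t_j}e^{-(t-t_j)}\le e^{-t},
\]
so $b_v\le h$ on $\{t=2\sqrt\Lambda\}$ as well.
Lemma \ref{lem_comparison} implies that
\begin{equation}			\label{eq_bv}
b_v\le h\quad\text{for }t_j\le t\le2\sqrt\Lambda.
\end{equation}

Assume that $t_{j+1}\le\sqrt\Lambda$, and take a point with $t=t_{j+1}$ and $\zeta\ge-Nw_{j+1}=-2Nw_j$.
Choose
\[
z=\min(\zeta,2Nw_j),\qquad v=1-\frac z{2w_j^2}.
\]
Then $\abs{v-1}\le N/w_j$.
The argument of $F$ at this point is $\zeta-z\ge0$, so the value of $F$ is at least $1$.
Furthermore,
\[
(1+v^2+w_j^{-2})\,w_j^2=2w_j^2-z+\frac{z^2}{4w_j^2}+1\le2w_j^2-z+N^2+1.
\]
Thus \eqref{eq_bv} gives $h\ge m_{j+1}e^{-2t_{j+1}+z}$, and \eqref{eq_induction} is proved.

Finally, let $0\le t\le\sqrt\Lambda$ and $\zeta\ge0$.
Choose $j$ with $t_j\le t<t_{j+1}$ and apply \eqref{eq_bv} with $v=1$.
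We obtain $h\ge m_je^{-N^2-1}e^{-2t}$.
Since $j\le\log\Lambda$, this is the asserted bound.
\end{proof}

%------------------------------------------------------------------------------%
\section{Boundary decay and applications}			\label{sec_app}
%------------------------------------------------------------------------------%

The next lemma is the main decay estimate.
The ellipticity ratio is prescribed only outside a small ball, as will be needed for Theorem \ref{thm_degenerate}.

\begin{lemma}			\label{lem_decay}
Let $\Lambda\ge\Lambda_0$ and $\tau=e^{-2\sqrt\Lambda}$.
Let $E$ be a continuum that contains $0$ and meets $\partial B_1$.
Let $u\in C(\overline B_1)$ satisfy $0\le u\le1$ and vanish on $E\cap\overline B_1$.
Suppose that $u$ is a $\Lambda$-subsolution in $B_1\setminus\overline B_\tau$, and that in each annulus $B_1\setminus\overline B_\epsilon$ it is a $\Lambda'$-subsolution for some $\Lambda'=\Lambda'(\epsilon)$.
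Then
\[
u\le1-\mu(\Lambda)\quad\text{in }\overline B_\tau,\qquad\text{where }\ \mu(\Lambda)=\Lambda^{-C_2}e^{-\frac\pi2\sqrt\Lambda}
\]
and $C_2$ is an absolute constant.
\end{lemma}
\begin{proof}
Let $G$ be a component of the relatively open set $\{u>0\}\subset\overline B_1$.
Setting $u=0$ outside $G$ preserves the hypotheses, so we may assume that $G=\{u>0\}$.
This set is path connected.

The union of $E$ and the outward ray from a point of $E\cap\partial B_1$ is connected, unbounded, and disjoint from $G$.
Hence every closed path in $G$ has winding number zero about the origin.
The preimage of $G$ in the half-plane $\{t\ge0\}$ therefore consists of disjoint copies of $G$, which differ by translations of $\theta$ by multiples of $2\pi$.
Fix one copy $\tilde G$.
Let $\tilde u$ be the lift of $u$ on $\tilde G$, extended by zero to the rest of the half-plane.
Then $\tilde u$ is continuous, and it is a subsolution in $\{0<t<2\sqrt\Lambda\}$.

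We claim that any two points $(0,\theta_1)$, $(0,\theta_2)$ of $\tilde G$ satisfy $\theta_2-\theta_1\le2\pi$.
Otherwise, join them by a path in $\tilde G$.
Since
\[
\theta_1<\theta_1+2\pi<\theta_2<\theta_2+2\pi,
\]
the endpoints of this path and of its translate by $2\pi$ alternate on the boundary of the half-plane.
The two paths must intersect, which contradicts the disjointness of the copies.
After a rotation, we may thus assume that
\[
\tilde u(0,\theta)=0\quad\text{for }\abs\theta\ge\pi.
\]

We apply Proposition \ref{prop_winding} to the two functions
\[
h_\pm(t,\theta)=1+\tau-\tilde u\bigl(t,\pm(\theta+\pi)\bigr)
\]
at $t=t_*$, where
\[
2t_*=\frac\pi2\sqrt\Lambda+1+N\log\Lambda.
\]
Set $m=\frac14\Lambda^{-C_1}e^{-2t_*}$.
For $\Lambda_0$ large, we have $t_*\le\sqrt\Lambda$ and $\tau\le2m<1$.
Recalling that $\delta=\Lambda^{-1/2}$, we obtain
\[
\tilde u(t_*,\theta)\le1-2m\quad\text{for all }\theta\in\bR\text{ with }\abs\theta\ge\frac\pi2-\delta.
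\]

Let $r_*=e^{-t_*}$.
If $\abs x=r_*$ and $x_1\le r_*\sin\delta$, then every argument $\theta$ of $x$ satisfies $\abs\theta\ge\frac\pi2-\delta$, and so $u(x)\le1-2m$.
On the rest of the circle we have $u\le1$.
Consequently,
\[
u(x)\le\ell(x):=1-m\left(\sin\delta-\frac{x_1}{r_*}\right)\quad\text{on }\partial B_{r_*}.
\]
The same inequality holds near the origin, because $u(0)=0<\ell(0)$.
Since $\ell$ is affine, the maximum principle in annuli gives $u\le\ell$ in $B_{r_*}$.
Finally, $\tau/r_*\le e^{-\sqrt\Lambda}\le\frac12\sin\delta$, and hence $u\le1-\frac12m\sin\delta$ in $\overline B_\tau$.
\end{proof}

\begin{theorem}			\label{thm_rate}
There are absolute constants $c,C>0$ such that, for every $\Lambda>1$,
\[
c\,\Lambda^{-C}e^{-\frac\pi2\sqrt\Lambda}\le\beta(\Lambda)\le\sigma(\Lambda)\le 8\,e^{-\frac\pi2\sqrt\Lambda}.
\]
\end{theorem}
\begin{proof}
The upper bounds were proved in \eqref{eq_upper}.
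Since $\beta$ is nonincreasing, it suffices to prove the lower bound for $\Lambda\ge\Lambda_0$.
Let $u$ be admissible, and put $M(R)=\sup_{B_R}u$ and $\mu=\mu(\Lambda)$.
Lemma \ref{lem_decay}, applied to $u(Rx)/M(R)$ when $M(R)>0$, gives
\[
M\bigl(e^{-2\sqrt\Lambda}R\bigr)\le e^{-\mu}M(R),\qquad0<R<1.
\]
By iteration, $u(x)\le e^\mu\abs x^{\mu/(2\sqrt\Lambda)}$.
Therefore $\beta(\Lambda)\ge\mu/(2\sqrt\Lambda)$.
\end{proof}

Next we show that a slightly oscillating curve is worse than the slit.
It is familiar from the homogenization of boundary conditions (see, e.g., \cite{BM}) that, for a nonlinear equation, oscillating data with mean zero can have a nonzero effective value.
Here this effect makes the domain act as if it were larger on both sides of the curve at once.

\begin{theorem}			\label{thm_slit}
For every $\Lambda>1$, we have $\beta(\Lambda)<\sigma(\Lambda)$.
\end{theorem}
\begin{proof}
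In this proof, constants may depend on $\Lambda$.
Fix $0<b<1-1/\Lambda$, and for $y=(y_1,y_2)$ with $y_2\ge-1$ define
\[
W(y)=y_2+\epsilon\left\{\frac b2+(\sin y_1-b)e^{-y_2}\right\}.
\]
The Hessian of $e^{-y_2}\sin y_1$ has the eigenvalues $\pm e^{-y_2}$.
Hence
\begin{equation}			\label{eq_W}
\cM^+(D^2W)\ge\epsilon\,(\Lambda-1-\Lambda b)\,e^{-y_2}>0.
\end{equation}
For small $\epsilon>0$, we have $D_2W>0$ and $W(y_1,-\epsilon\sin y_1)=-\epsilon b/2+O(\epsilon^2)<0$.
We fix such an $\epsilon\in(0,1)$.

Let $d=\epsilon b/4$.
Since $W-y_2\to2d$ uniformly as $y_2\to\infty$, we can choose $Y_1>1$, then $\eta\in(0,1)$, and then $Y_2>Y_1$ so that
\begin{equation}			\label{eq_crossing}
(1-\eta)W>y_2+d\ \text{ on }\{y_2=Y_1\},\qquad (1-\eta)W<y_2+d\ \text{ on }\{y_2=Y_2\}.
\end{equation}
By periodicity, both inequalities hold with a uniform margin.

For a large number $n$, choose $\alpha<\sigma(\Lambda)$ with $\Theta(\alpha)=\pi+d/n$.
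Note that $\alpha\to\sigma(\Lambda)$ as $n\to\infty$.
Let $U=r^\alpha f(\theta)$ and $g$ be as in Lemma \ref{lem_sector}.
Consider the curve
\[
\Gamma=\{0\}\cup\left\{\theta=\pi+\frac\epsilon n\sin(n\log r),\ r>0\right\},
\]
and identify $\bR^2\setminus\Gamma$ with the region $\abs{\theta-\frac\epsilon n\sin(n\log r)}<\pi$.
Near the two sides of $\Gamma$ we use, respectively, the variables
\[
y^+=\bigl(n\log r,\ n(\pi-\theta)\bigr),\qquad y^-=\bigl(n\log r+\pi,\ n(\pi+\theta)\bigr).
\]
In both systems, the corresponding side of $\Gamma$ is given by $y_2=-\epsilon\sin y_1$.
On the layers $\{-1\le y_2^\pm\le Y_2\}$, define
\[
V_\pm=\frac gn\,r^\alpha\,(1-\eta)W(y^\pm).
\]
In the polar frame, and up to the sign of the off-diagonal entries,
\[
D^2V_\pm=(1-\eta)\,g\,r^{\alpha-2}\bigl\{n\,D^2W(y^\pm)+O(1)\bigr\},
\]
where $O(1)$ is bounded independently of $n$.
By \eqref{eq_W}, the functions $V_\pm$ are subsolutions when $n$ is large.
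On the other hand, Lemma \ref{lem_sector}(a) gives
\[
U=\frac gn\,r^\alpha\bigl\{y_2^\pm+d+O(1/n)\bigr\}\quad\text{for }Y_1\le y_2^\pm\le Y_2.
\]
In view of \eqref{eq_crossing}, for large $n$ we have $V_\pm>U>0$ where $y_2^\pm=Y_1$, and $V_\pm<U$ where $y_2^\pm=Y_2$.
Therefore
\[
V=\begin{cases}
\max(V_\pm,0)&\text{where }y_2^\pm\le Y_1,\\
\max(V_\pm,U)&\text{where }Y_1\le y_2^\pm\le Y_2,\\
U&\text{elsewhere}
\end{cases}
\]
is a subsolution in $\bR^2\setminus\Gamma$.
It satisfies $0\le V\le Cr^\alpha$, and it vanishes continuously on $\Gamma$.
Thus a positive multiple of $V$ is admissible, with $E=\Gamma\cap\overline B_1$.
Since $V=r^\alpha$ on the positive $x_1$-axis, we conclude that $\beta(\Lambda)\le\alpha<\sigma(\Lambda)$.
\end{proof}

We now return to the linear Dirichlet problem, and show that $\beta(\Lambda)$ is its exact H\"older threshold.
Two classical facts are used.
First, under Condition \ref{cond1}, a solution $u\in W^{2,2}_{\rm loc}$ of $Lu=0$ in a planar disk $B_r$ satisfies
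\begin{equation}			\label{eq_interior}
\sup_{B_{r/2}}\,\abs{Du}\le C(\Lambda)\,r^{-1}\osc_{B_r}u;
\end{equation}
see \cite{Morrey, Nirenberg}, and also \cite{BK} and \cite[Chapter 12]{GT}.
Second, in a bounded smooth domain $D$, the equation $\cM^+(D^2w)=0$ with continuous boundary data has a solution $w\in C^2(D)\cap C(\overline D)$; see \cite{CC} and \cite[Chapter 17]{GT}.
Such a function satisfies $Lw=0$ for some $L$ obeying Condition \ref{cond1}: take $\mathbf A=I+(\Lambda-1)\Pi$, where $\Pi$ is the spectral projection of $D^2w$ associated with its positive eigenvalues.

\begin{theorem}			\label{thm_dirichlet}
Assume Condition \ref{cond1}, and let $0<\alpha<\beta(\Lambda)$.
If $\Omega\subset\bR^2$ is a bounded simply connected domain and $u\in W^{2,2}_{\rm loc}(\Omega)\cap C(\overline\Omega)$ satisfies $Lu=0$ in $\Omega$, then
\begin{equation}			\label{eq_global}
[u]_{C^\alpha(\overline\Omega)}\le C(\Lambda,\alpha)\,[u]_{C^\alpha(\partial\Omega)}.
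\end{equation}
If $\beta(\Lambda)<\alpha<1$, then there is no such constant $C(\Lambda,\alpha)$.
\end{theorem}
\begin{proof}
Here constants may depend on $\Lambda$ and $\alpha$.

\medskip
\noindent
\textbf{(Estimate)}
We may assume that $[u]_{C^\alpha(\partial\Omega)}=1$.
Fix $\alpha'\in(\alpha,\beta(\Lambda))$ and $x_0\in\partial\Omega$, and put
\[
\omega(R)=\sup_{\Omega\cap B_R(x_0)}\abs{u-u(x_0)}.
\]
The set $\bR^2\setminus\Omega$ is closed, connected, and unbounded, so it contains a continuum joining $x_0$ to $\partial B_R(x_0)$.
The functions $(\pm(u-u(x_0))-R^\alpha)_+$, extended by zero outside $\Omega$, are subsolutions in $B_R(x_0)$.
They vanish on this continuum and are bounded by $\omega(R)$.
By Definition \ref{def_beta},
\[
\omega(sR)\le R^\alpha+Cs^{\alpha'}\omega(R),\qquad0<s<1.
\]
Fix $s$ with $Cs^{\alpha'}\le\frac12s^\alpha$.
The maximum principle gives $\omega(R)\le R^\alpha$ for $R\ge\diam\Omega$.
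By iteration, $\omega(R)\le2s^{-\alpha}R^\alpha$ for all $R>0$.

Let $x,y\in\Omega$, and choose $x_0\in\partial\Omega$ with $\abs{x-x_0}=d:=\dist(x,\partial\Omega)$.
If $\abs{x-y}\ge d/2$, then $\abs{u(x)-u(y)}\le2\omega(4\abs{x-y})$.
If $\abs{x-y}<d/2$, then \eqref{eq_interior} gives $\abs{u(x)-u(y)}\le C\abs{x-y}\,\omega(2d)/d$.
In either case $\abs{u(x)-u(y)}\le C\abs{x-y}^\alpha$.

\medskip
\noindent
\textbf{(Optimality)}
Suppose that \eqref{eq_global} holds for some $\alpha\in(0,1)$, for all $L$, $\Omega$, and solutions.
Let $u$ be an admissible function with continuum $E$, and let $x\in B_{1/2}\setminus E$.
The component $G$ of $B_{1/2}\setminus E$ containing $x$ is simply connected.
Using a Riemann map, exhaust it by smooth Jordan domains $D_j\ni x$.
Let $w_j$ solve
\[
\cM^+(D^2w_j)=0\ \text{ in }D_j,\qquad w_j(y)=2\abs y\ \text{ on }\partial D_j.
\]
Since $u(y)\le2\abs y$ on $\partial G$, we have $u\le w_j+o(1)$ on $\partial D_j$ as $j\to\infty$, and hence in $D_j$ by comparison.
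The segment from $x$ to $0$ meets $\partial D_j$, so \eqref{eq_global} implies $w_j(x)\le2\abs x+C\abs x^\alpha$.
Letting $j\to\infty$, we find $u(x)\le C\abs x^\alpha$.
This bound is trivial on the rest of $B_1$, and therefore $\alpha\le\beta(\Lambda)$.
\end{proof}

The last application concerns equations whose ellipticity ratio is unbounded near a boundary point.

\begin{theorem}			\label{thm_degenerate}
Let $\gamma>0$, let $\Lambda(x)=(\gamma\log\log\frac1{\abs x})^2$, and let $\rho>0$ be sufficiently small, depending on $\gamma$.
For a continuum $E$ joining $0$ to $\partial B_\rho$, let $u_E$ be the supremum of all $u\in C(B_\rho)$ such that $0\le u\le1$, $u=0$ on $E\cap B_\rho$, and $\cM^+_{\Lambda(x)}(D^2u)\ge0$ in $B_\rho\setminus E$.
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item
If $\gamma<2/\pi$ and $0<b<1-\pi\gamma/2$, then $u_E(x)\le\exp\{-(\log\frac1{\abs x})^b\}$ for all sufficiently small $x\ne0$, uniformly in $E$.
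\item
If $\gamma>2/\pi$ and $E$ is a radius of $B_\rho$, then $\limsup_{x\to0}u_E(x)>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)
Let $\abs x=e^{-T}$ with $T$ large, and set $\Lambda=(\gamma\log T)^2$.
Every competitor $u$ is a $\Lambda$-subsolution in $B_\rho\setminus\overline B_{e^{-T}}$.
Starting from the radius $e^{-T/2}$, we can apply Lemma \ref{lem_decay} successively $\lfloor T/(4\sqrt\Lambda)\rfloor$ times.
Since $\mu(\Lambda)=(\gamma\log T)^{-2C_2}T^{-\pi\gamma/2}$, we obtain
\[
u(x)\le\exp\left\{-\Bigl\lfloor\frac T{4\gamma\log T}\Bigr\rfloor(\gamma\log T)^{-2C_2}\,T^{-\pi\gamma/2}\right\}\le\exp(-T^b)
\]
for $T\ge T_0(\gamma,b,\rho)$.

\medskip
\noindent
(ii)
Let $E$ lie on the negative $x_1$-axis, and fix $\Theta_\infty\in(\frac\pi2+\frac1\gamma,\pi)$.
For $j\ge j_0$, with $j_0$ large, set $\Theta_j=\Theta_\infty+1/j<\pi$.
Define $\Lambda_j$ by $\sqrt{\Lambda_j}-1/\sqrt{\Lambda_j}=j^3$, and $r_j$ by $\gamma\log\log(1/r_j)=\sqrt{\Lambda_j}$.
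Let $U_j=r^{\alpha_j}f_j(\theta)$ be the solution of Lemma \ref{lem_sector} with ratio $\Lambda_j$ and half-opening $\Theta_j$, extended by zero.
Then $\cM^+_{\Lambda(x)}(D^2U_j)\ge0$ in $B_{r_j}\setminus\{0\}$.
By Lemma \ref{lem_sector}(b),
\[
\alpha_j\le2e^{-j^3(\Theta_\infty-\pi/2)},\qquad\text{while}\qquad \log\frac1{r_{j+1}}\le e^{((j+1)^3+1)/\gamma}.
\]
By Lemma \ref{lem_sector}(c) with $s=1/(j(j+1))$,
\[
\log\frac1{f_j(\Theta_{j+1})}\le\pi j^3\left(\alpha_j+\frac2{e^{j/4}-1}\right).
\]
Since $\Theta_\infty-\pi/2>1/\gamma$, the decreasing sequence defined by
\[
a_{j_0}=1,\qquad a_{j+1}=a_j\,r_{j+1}^{\alpha_j}\,f_j(\Theta_{j+1})
\]
has a positive limit $a_\infty$.
By construction, $a_{j+1}U_{j+1}\le a_jU_j$ on $\partial B_{r_{j+1}}$.

In $B_{r_{j_0}}$, put $u_{j_0}=U_{j_0}$, and define inductively
\[
u_{j+1}=\begin{cases}\max(u_j,\,a_{j+1}U_{j+1})&\text{in }B_{r_{j+1}},\\ u_j&\text{elsewhere}.\end{cases}
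\]
Since $u_j\ge a_jU_j$ in $B_{r_j}$, these functions are continuous.
A test function touching $u_{j+1}$ from above also touches either $u_j$ or, at a point of $B_{r_{j+1}}$, the function $a_{j+1}U_{j+1}$.
Hence every $u_j$ is a competitor for $u_E$ when $\rho\le r_{j_0}$.
For all large $j$, we conclude that
\[
u_E(r_{j+1}e_1)\ge a_j\,r_{j+1}^{\alpha_j}\ge a_{j+1}\ge a_\infty.\qedhere
\]
\end{proof}

%------------------------------------------------------------------------------%
\end{document}
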